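# Bruhat paths and joins of biclosed sets in infinite root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer conjectured that the join of two biclosed sets of positive roots of a Coxeter group is described by the Bruhat paths labelled in their union. This has recently been proved for finite groups. We disprove the conjecture, and show that it fails for every infinite irreducible Coxeter group of finite rank at least three, with the possible exception of three groups of rank three.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$, root system $\Delta$ and positive roots $\Delta_+$. A set of roots is *closed* if it contains every root which is a non-negative combination of two of its elements. A subset of $\Delta_+$ is *biclosed* if both it and its complement in $\Delta_+$ are closed. For $\Gamma\subset\Delta_+$, let $P(\Gamma)$ be the set of all $\gamma\in\Delta_+$ whose reflection can be written as
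$$s_\gamma=s_{\beta_1}\cdots s_{\beta_n},\qquad \beta_i\in\Gamma,\qquad \ell(s_{\beta_1})<\ell(s_{\beta_1}s_{\beta_2})<\cdots<\ell(s_{\beta_1}\cdots s_{\beta_n}).$$
In 2011, M. Dyer [D2, §2.8] conjectured that every Coxeter system has the following property:

**(D)** *For all biclosed sets $A$ and $B$, the set $P(A\cup B)$ is the smallest biclosed set containing $A\cup B$.*

Our aim is to decide this conjecture. The finite biclosed sets are the inversion sets of the elements of $W$, so inclusion of biclosed sets extends the weak order. The property (D) would give both the existence of joins in this poset and a finite test for a root to belong to a join.

When $W$ is finite, (D) is now a theorem. R. Biagioli and L. Perrone [BP] proved it for symmetric and dihedral groups, and A. Dermenjian [Der] showed that iterating $P$ gives the join. The general finite case is due to Y. Gao, Y. Peng and H. Xu [GPX] and to M. Y. Lim [L].

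When $W$ is infinite, joins are known to exist for affine groups [BS2] and for groups of rank three [B+]. The formula in (D) is proved in [GPX] whenever $A\cup B$ lies in the inversion set of an element of $W$. The remaining, unbounded, case is left open there.

We show that the conjecture is false. For instance, let $W$ be the free product of three groups of order two with generators $r,s,t$. The root of the reflection $srtrs$ lies in the join of the inversion sets of $r$ and $st$, but no path of the above kind reaches $srtrs$. In fact (D) fails for every infinite irreducible $W$ of rank at least three, except possibly for the triangle groups $(2,4,4)$, $(2,3,6)$ and $(2,3,\infty)$. We do not decide these three groups. Apart from them, we obtain the list of all Coxeter systems satisfying (D) (see Theorem 6.3).

The passage to arbitrary rank comes from K. Ito's classification of convex orders on affine root systems [I]. There an infinite biconvex set is split into a fixed infinite part and a biconvex set of a smaller root system, so that questions about the sets above the fixed part become questions of lower rank [I, Lemma 5.4, Proposition 6.4]. We make the same construction in any Coxeter group, and show that a Bruhat path to a reflection of the smaller system never uses the fixed part (see Proposition 3.4). Sets of the same shape also disprove two further conjectures of [D2] (see Proposition 5.2).

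Section 2 contains the definitions and a linear identity satisfied by Bruhat paths. Section 3 gives the reduction to subsystems of rank three, which are studied in Section 4. Section 5 treats affine root systems, and Section 6 contains the classification.

## 2. Definitions of biclosed sets and Bruhat paths

Let $m_{st}$ be the order of $st$ for $s,t\in S$. We call the $m_{st}$ with $s\ne t$ the *labels*. Let $V$ be a real vector space with a basis $\Pi=\{\alpha_s\mid s\in S\}$ and a symmetric bilinear form such that
$$(\alpha_s|\alpha_t)=-2\cos(\pi/m_{st})\ \text{ if } m_{st}<\infty,\qquad (\alpha_s|\alpha_t)\le-2\ \text{ if } m_{st}=\infty .$$
Values below $-2$ are allowed because they occur in subsystems. Then $W$ acts on $V$, each root $\beta\in\Delta=W(\Pi)$ satisfies $(\beta|\beta)=2$, and $s_\beta(\xi)=\xi-(\xi|\beta)\beta$.

We write $\operatorname{ht}(\xi)$ for the sum of the coefficients of $\xi$ in the basis $\Pi$, and $\operatorname{supp}(\xi)$ for the set of simple roots occurring in $\xi$. Only finitely many positive roots lie below any given height. We use [BB] and [H] for standard facts.

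**Definition 2.1.** We denote by $\overline\Gamma$ the smallest closed set containing $\Gamma\subset\Delta$. For $w\in W$ we put
$$\Phi(w):=\{\beta\in\Delta_+\mid w^{-1}(\beta)<0\},$$
and call it the *inversion set* of $w$. Inversion sets are biclosed.

**Definition 2.2.** (1) A *path* to $w\in W$ with *steps* $\beta_1,\dots,\beta_n\in\Delta_+$ is a sequence $1=w_0,w_1,\dots,w_n=w$ such that $w_i=w_{i-1}s_{\beta_i}$ and
$$\theta_i:=w_{i-1}(\beta_i)>0\qquad(1\le i\le n).$$
The last condition is equivalent to $\ell(w_{i-1})<\ell(w_i)$. Thus $\gamma\in P(\Gamma)$ if and only if there is a path to $s_\gamma$ with all steps in $\Gamma$.

(2) An *obstruction* is a triple $(A,B,\gamma)$ such that $A$ and $B$ are biclosed and
$$\gamma\in\overline{A\cup B}\setminus P(A\cup B).$$
It is *finite* if $A$ and $B$ are inversion sets.

A biclosed set containing $A\cup B$ contains $\overline{A\cup B}$. Hence (D) fails whenever an obstruction exists.

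**Lemma 2.3.** *Consider a path to $s_\gamma$ with steps $\beta_1,\dots,\beta_n$, where $\gamma\in\Delta_+$.*

(1) *Every linear form $f$ on $V$ satisfies*
$$f(\gamma)\,\gamma=\sum_{i=1}^n f(\beta_i)\,\theta_i. \tag{2.1}$$

(2) *The root $\gamma$ is a linear combination of $\beta_1,\dots,\beta_n$ with strictly positive coefficients.*

(3) *The last step $\eta=\beta_n$ satisfies $(\gamma|\eta)>0$. If moreover $f(\beta_i)\ge0$ for all $i$ and $\operatorname{supp}(\gamma)\not\subset\operatorname{supp}(\eta)$, then $f(s_\eta(\gamma))\ge0$.*

*Proof.* (1) Embed $V$ in a finite-dimensional space $\widehat V$ to which the form extends non-degenerately. The simple reflections of $\widehat V$ satisfy the Coxeter relations, because $\alpha_s$ and $\alpha_t$ span a positive definite subspace when $m_{st}<\infty$. So $W$ acts on $\widehat V$, and each $s_\beta$ acts by the same formula as on $V$.

Choose $\xi\in\widehat V$ with $f=(\xi|\cdot)$ on $V$. Then $w_{i-1}(\xi)-w_i(\xi)=f(\beta_i)\theta_i$, and summing over $i$ gives (2.1).

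(2) Apply $\operatorname{ht}$ to (2.1). Since $f$ is arbitrary, we get $\operatorname{ht}(\gamma)\gamma=\sum_i\operatorname{ht}(\theta_i)\beta_i$.

(3) The root $\theta_n=-s_\gamma(\eta)=(\gamma|\eta)\gamma-\eta$ is positive, so $(\gamma|\eta)>0$. By (2.1),
$$\sum_{i<n}f(\beta_i)\theta_i=f(s_\eta(\gamma))\,\gamma+f(\eta)\,\eta .$$
The left side is a non-negative combination of simple roots. The claim follows by taking the coefficient of a simple root in $\operatorname{supp}(\gamma)\setminus\operatorname{supp}(\eta)$. ∎

## 3. Biclosed sets lying over a subsystem

For a subspace $U\subset V$, put
$$\Pi_U:=\{\alpha\in\Delta_+\cap U\mid \Phi(s_\alpha)\cap U=\{\alpha\}\}.$$
Note that $\Pi\cap U\subset\Pi_U$. We need the following case of the theory of reflection subgroups.

**Theorem 3.1** ([De], [D1]). *The reflections in the roots of $\Pi_U$ are Coxeter generators of the group $\langle s_\beta\mid\beta\in\Delta\cap U\rangle$, and each element of $\Delta_+\cap U$ is a non-negative combination of $\Pi_U$. If $\alpha,\beta\in\Pi_U$ and $s_\alpha s_\beta$ has order $m$, then $(\alpha|\beta)=-2\cos(\pi/m)$ for $m<\infty$, and $(\alpha|\beta)\le-2$ for $m=\infty$.*

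**Definition 3.2.** A set $T$ of three linearly independent positive roots is *admissible* if $T\subset\Pi_U$, where $U$ is the span of $T$. We then put
$$W_T:=\langle s_\alpha\mid\alpha\in T\rangle,\qquad \Delta_T:=W_T(T).$$

By Theorem 3.1, $\Delta_T$ is a root system of $W_T$ in the sense of Section 2. Its basis is $T$, and its positive roots are those lying in $\Delta_+$. We denote its inversion sets by $\Phi_T(u)$.

For $\alpha\in T$, the reflection $s_\alpha$ permutes $(\Delta_+\cap U)\setminus\{\alpha\}$. Induction on the length in $W_T$ therefore gives
$$\Phi_T(u)=\Phi(u)\cap U\qquad(u\in W_T). \tag{3.1}$$

**Lemma 3.3.** *Let $T$ consist of three linearly independent positive roots, with span $U$. Then $T$ is admissible under either of the following conditions:*

(i) *each element of $\Delta_+\cap U$ is a non-negative combination of $T$;*

(ii) *the elements of $T$ have pairwise disjoint supports.*

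*Proof.* Under (i), the sets $T$ and $\Pi_U$ generate the same cone. Each element of $T$ spans an extreme ray of this cone, and hence lies in $\Pi_U$. The condition (ii) implies (i). ∎

**Proposition 3.4.** *Let $T$ be admissible, with span $U$. Let $f$ be a linear form which vanishes on $U$ and on no root outside $U$, and put $N=\{\beta\in\Delta_+\mid f(\beta)>0\}$.*

(1) *For each $u\in W_T$, the set $N\amalg\Phi_T(u)$ is biclosed.*

(2) *If $(\Phi_T(u),\Phi_T(v),\gamma)$ is an obstruction for $\Delta_T$, then $(N\amalg\Phi_T(u),\,N\amalg\Phi_T(v),\,\gamma)$ is an obstruction for $\Delta$.*

Such an $f$ always exists, since $\Delta$ is countable.

*Proof.* (1) Order $\mathbb R^2$ lexicographically. The linear map
$$\beta\longmapsto\big(f(\beta),\,-\operatorname{ht}(u^{-1}(\beta))\big)$$
vanishes on no root. By (3.1), it is positive on $N\amalg\Phi_T(u)$ and negative on the rest of $\Delta_+$. Hence both sets are closed.

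(2) Put $\Gamma=\Phi_T(u)\cup\Phi_T(v)$. The closure of $\Gamma$ in $\Delta_T$ is contained in its closure in $\Delta$, so $\gamma\in\overline{N\cup\Gamma}$.

Suppose that there is a path to $s_\gamma$ with steps in $N\cup\Gamma$. The form $f$ is non-negative on all steps, and $f(\gamma)=0$. By Lemma 2.3(2), no step lies in $N$. So we have a path in $W_T$ with steps in $\Gamma$, contrary to the hypothesis. ∎

*Remark.* For affine root systems and suitable $f$, the sets in (1) are the sets $\nabla(\mathbf K,1,u)$ of [I, Definition 5.5]. Lexicographic constructions are also familiar from Dyer's work on reflection orders.

## 4. Root systems of rank three

Throughout this section $\Pi=\{a,b,c\}$, and
$$(a|b)=-x,\qquad (b|c)=-y,\qquad (a|c)=-z .$$
The *type* of $\Delta$ is the list of its three labels. We call the types $(2,4,4)$, $(2,3,6)$ and $(2,3,\infty)$ *exceptional*.

**Proposition 4.1.** *Suppose that one of the following holds:*

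(i) $x,y\ge1$ *and* $z\ge\sqrt2$;

(ii) $x=y=z=1$;

(iii) $x\ge\sqrt2$, $y\ge\sqrt3$ *and* $z=0$.

*Put $\zeta=c$ in the cases* (i) *and* (ii)*, and $\zeta=s_bs_c(b)=(y^2-1)b+yc$ in the case* (iii)*. Then $(\Phi(s_a),\Phi(s_bs_c),\gamma)$ is an obstruction, where $\gamma=s_bs_a(\zeta)$.*

*Proof.* The union of the two inversion sets is $\Gamma=\{a,b,d\}$, where $d=s_b(c)=yb+c$. The roots
$$s_b(a)=a+xb,\qquad s_bs_a(b)=xa+(x^2-1)b$$
lie in $\overline\Gamma$. We have $\gamma=d+z\,s_b(a)$ in the cases (i) and (ii), and $\gamma=yd+(y^2-1)s_bs_a(b)$ in the case (iii). Hence $\gamma\in\overline\Gamma$.

Define $f$ by $f(a)=f(d)=0$ and $f(b)=1$. In the case (i),
$$(\gamma|a)=z(1-x^2)-xy<0,\qquad(\gamma|d)=2-z^2\le0,\qquad f(s_b(\gamma))=-y<0 .$$
In the case (iii),
$$(\gamma|a)=x\big((2-x^2)(y^2-1)-1\big)<0,\qquad(\gamma|d)=y(3-y^2)\le0,\qquad f(s_b(\gamma))=-1 .$$
In both cases Lemma 2.3(3) excludes each of $a,d,b$ as the last step of a path to $s_\gamma$ with steps in $\Gamma$.

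In the case (ii), identify $W$ with the group of affine permutations of period $3$, written as $w=[w(1),w(2),w(3)]$ (see [BB, §8.3]). The reflections $s_a,s_b,s_c,s_d,s_\gamma$ are the periodic transpositions $(1,2)$, $(2,3)$, $(3,4)$, $(2,4)$, $(2,6)$. Thus $s_\gamma=[1,6,-1]$. In a path with steps in $\Gamma$, the possible predecessors of $[i,j,k]$ are
$$[j,i,k]\ \text{ if } i>j,\qquad [i,k,j]\ \text{ if } j>k,\qquad [j-3,i+3,k]\ \text{ if } j>i+3 .$$
So there are exactly two maximal sequences of successive predecessors starting from $s_\gamma$:
$$[1,6,-1],\ [1,-1,6],\ [-1,1,6];$$
$$[1,6,-1],\ [3,4,-1],\ [3,-1,4],\ [-1,3,4],\ [0,2,4].$$
Neither contains the identity $[1,2,3]$. ∎

For the next two statements, assume that $z=0$ and that $y=2\cos(\pi/q)$ with $q<\infty$. Put
$$[j]:=\frac{\sin(j\pi/q)}{\sin(\pi/q)},\qquad \beta_j:=[j]\,b+[j-1]\,c\qquad(j\in\mathbb Z).$$
The positive roots in the plane $E=\mathbb Rb+\mathbb Rc$ are $\beta_1=b,\beta_2,\dots,\beta_q=c$, in angular order. We have $\beta_{j+q}=-\beta_j$ and
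$$-\beta_{k+j}=[j]\,\beta_{k-1}-[j+1]\,\beta_k. \tag{4.1}$$

**Lemma 4.2.** *Let $2\le k\le q-2$, and define $f$ by $f(a)=f(\beta_k)=0$ and $f(\beta_{k-1})=1$. Suppose that a root $\gamma\notin E$ in the closure of $\{a,\beta_1,\dots,\beta_k\}$ satisfies*
$$(\gamma|a)\le0,\qquad(\gamma|\beta_k)\le0\le(\gamma|\beta_{k-1}),\qquad f(\gamma)<(\gamma|\beta_{k-1})-y\,(\gamma|\beta_k).$$
*Then $\Delta$ has a finite obstruction.*

*Proof.* Let $v$ and $v'$ be the alternating products $s_cs_bs_c\cdots$ with $q-k$ and $q-k+1$ factors. Then
$$\Phi(v)=\{\beta_{k+1},\dots,\beta_q\},\qquad \Phi(v')=\{\beta_k,\dots,\beta_q\},\qquad \Phi(s_cs_a)=\{\beta_q,a\}.$$
Put $A=\Phi(v^{-1}v')$ and $B=\Phi(v^{-1}s_cs_a)$. For every $w\in W$,
$$v\Phi(v^{-1}w)=\big(\Phi(w)\setminus\Phi(v)\big)\amalg-\big(\Phi(v)\setminus\Phi(w)\big).$$
Therefore
$$vA=\{\beta_k\},\qquad vB=\{a,-\beta_{k+1},\dots,-\beta_{q-1}\}.$$
The roots $\beta_1,\dots,\beta_k$ lie in the cone spanned by $\beta_k$ and $-\beta_{k+1}=\beta_{k+1-q}$. Hence $v^{-1}(\gamma)\in\overline{A\cup B}$.

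Suppose that there is a path to $s_{v^{-1}(\gamma)}$ with steps in $A\cup B$, and let $v^{-1}(\eta)$ be its last step. By Lemma 2.3(3) we have $(\gamma|\eta)>0$, so $\eta=-\beta_{k+j}$ for some $1\le j\le q-k-1$.

By (4.1), the form $f\circ v$ is non-negative on $A\cup B$. Also $v^{-1}(\eta)\in E$ and $v^{-1}(\gamma)\notin E$. So Lemma 2.3(3) gives $f(s_\eta(\gamma))\ge0$.

On the other hand, $1\le j\le q-3$ implies $[j]\ge1$ and $[j+1]\ge[2]=y$. By (4.1) and the hypotheses,
$$f(s_\eta(\gamma))=f(\gamma)-[j]\big([j](\gamma|\beta_{k-1})-[j+1](\gamma|\beta_k)\big)<0 .$$
This contradiction shows that $(A,B,v^{-1}(\gamma))$ is an obstruction. ∎

**Proposition 4.3.** *The root system $\Delta$ has a finite obstruction in each of the following cases:*

(1) $x\ge\sqrt2$ *and* $q=5$;

(2) $x=1$ *and* $7\le q<\infty$.

*Proof.* (1) Take $k=2$ and $\gamma=s_bs_a(\beta_2)=\beta_2+y\,s_bs_a(b)$. This root lies in the closure of $\{a,\beta_1,\beta_2\}$ and not in $E$. Moreover
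$$(\gamma|a)=xy(2-x^2)\le0,\qquad(\gamma|\beta_2)=2-y^2<0,\qquad f(\gamma)=(\gamma|\beta_1)=y(x^2-1)>0 .$$
Thus Lemma 4.2 applies.

(2) Take $k=3$, with $f$ as in Lemma 4.2, and put $\sigma=\sqrt{y^2-3}$. Since $1.8<y<2$, we have
$$3/4<y\sigma<2. \tag{4.2}$$

*Step 1.* We introduce coordinates. We have $(a|\beta_2)=-y$, $(a|\beta_3)=1-y^2$ and $(\beta_2|\beta_3)=y$. So the vector
$$\omega=\beta_2+\frac{y}{y^2+1}(a-\beta_3)$$
is orthogonal to $a$ and $\beta_3$, and satisfies $f(\omega)=1$ and $(\omega|\omega)=2/(y^2+1)$.

For a root $\gamma$, put $\lambda=-(\gamma|a)$, $\mu=-(\gamma|\beta_3)$ and $\nu=f(\gamma)$. Then
$$\gamma=\nu\omega+\frac{\big(2\lambda+(y^2-1)\mu\big)a+\big((y^2-1)\lambda+2\mu\big)\beta_3}{(y^2+1)\sigma^2}. \tag{4.3}$$
Computing $(\gamma|\beta_2)$ and $(\gamma|\gamma)=2$, we obtain
$$(\gamma|\beta_2)=\frac{2\nu+y(\lambda-\mu)}{y^2+1},\qquad \nu^2-\frac{\lambda^2+(y^2-1)\lambda\mu+\mu^2}{\sigma^2}=y^2+1. \tag{4.4}$$
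If $\lambda,\mu,\nu\ge0$, the second equality gives $|\lambda-\mu|<\sigma\nu$. By the first equality, (4.2) and $y^2+1>4$, it follows that
$$\lambda,\mu,\nu\ge0\ \Longrightarrow\ 0<(\gamma|\beta_2)<f(\gamma). \tag{4.5}$$

*Step 2.* We show by induction on the height that each positive root $\gamma$ with $f(\gamma)\ge0$ lies in the closure $C$ of $\{a,\beta_1,\beta_2,\beta_3\}$. Since $f(\beta_j)=[3-j]$, this is clear if $\gamma\in E$ or $\gamma=a$.

Otherwise choose $\eta\in\{a,\beta_3\}$ with $(\gamma|\eta)>0$ if there is one, and put $\eta=\beta_2$ if there is none. Using (4.5) in the latter case, we have $(\gamma|\eta)>0$ and $f(s_\eta(\gamma))\ge0$. The root $s_\eta(\gamma)$ is positive, because $\gamma\notin E$ and $\gamma\neq a$, and it has smaller height than $\gamma$. Hence it lies in $C$, and so does $\gamma=s_\eta(\gamma)+(\gamma|\eta)\eta$.

*Step 3.* We show that $a^\perp$ contains a root other than $\pm c$. The roots $a$ and $\beta_2$ generate a dihedral root system with $2q$ roots, whose plane does not contain $c$. If $q$ is even, this system contains a root orthogonal to $a$.

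If $q$ is odd, some $g\in\langle s_a,s_{\beta_2}\rangle$ sends $\beta_2$ to $a$. The root $a+b$ is orthogonal to $\beta_2$, so $g(a+b)\in a^\perp$. The linear form $h$ with $h(a)=h(\beta_2)=0$ and $h(b)=1$ is invariant under $g$. Since $h(a+b)=1$ and $h(c)=-y$, we get $g(a+b)\ne\pm c$.

*Step 4.* By (4.4), the roots in $a^\perp$ lie on the hyperbola $\nu^2-\mu^2/\sigma^2=y^2+1$. The product of the reflections in two non-proportional such roots is a hyperbolic rotation of $a^\perp$. Its even powers move a root to infinity in both directions along its branch.

So there are roots $\gamma$ with $\lambda=0$, with $\mu,\nu>0$, and with $\mu/\nu$ arbitrarily close to $\sigma$. By (4.2) we have $y^3\sigma>\frac34y^2>y^2-1$, so we may choose one with $y^3\mu>(y^2-1)\nu$.

By (4.3), the coefficient of $a$ in $\gamma$ is positive. Thus $\gamma\in\Delta_+\setminus E$, and $\gamma\in C$ by Step 2. We have $(\gamma|a)=0$ and $(\gamma|\beta_3)<0$, and $(\gamma|\beta_2)>0$ by (4.5). Finally, (4.4) gives
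$$(\gamma|\beta_2)-y(\gamma|\beta_3)-f(\gamma)=\frac{y^3\mu-(y^2-1)\nu}{y^2+1}>0 .$$
Thus Lemma 4.2 applies. ∎

**Theorem 4.4.** *Every infinite irreducible root system of rank three and of non-exceptional type has a finite obstruction.*

*Proof.* If no label is $2$, then (i) or (ii) of Proposition 4.1 holds after renaming the simple roots. Otherwise the type is $(2,p,q)$ with $3\le p\le q\le\infty$, and we name the simple roots so that $z,x,y$ correspond to $2,p,q$.

If $p=3$, the hypotheses give $7\le q<\infty$, and Proposition 4.3(2) applies. If $p\ge4$, they give $q\ge5$. We then use Proposition 4.3(1) for $q=5$ and Proposition 4.1(iii) for $q\ge6$. ∎

## 5. Untwisted affine cases

In this section $W$ is an irreducible affine Weyl group. As in [I], let $\mathring\Delta$ be a finite crystallographic root system with simple roots $\alpha_1,\dots,\alpha_l$. We use the real roots
$$\Delta=\{\varepsilon+n\delta\mid\varepsilon\in\mathring\Delta,\ n\in\mathbb Z\}$$
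of the untwisted affine Lie algebra with Weyl group $W$. They differ from the roots of Section 2 by positive factors, which affect neither closed sets nor paths.

**Proposition 5.1.** *Suppose that $l\ge3$. Then there is an admissible set $T$ of type $(3,3,3)$. Moreover, $\Delta$ has a finite obstruction.*

*Proof.* Choose a pair $\mathbf K=\{i,j\}\subset\{1,\dots,l\}$ of nodes joined by a simple edge, and put
$$T=\{\alpha_i,\ \alpha_j,\ \delta-\alpha_i-\alpha_j\}.$$
The roots in the span of $T$ form a system of type $A_2^{(1)}$ with basis $T$. So $T$ is admissible by Lemma 3.3(i). Let $(\Phi_T(u),\Phi_T(v),\gamma)$ be the obstruction for $\Delta_T$ given by Proposition 4.1(ii).

Define $f$ by $f(\delta)=f(\alpha_i)=f(\alpha_j)=0$ and $f(\alpha_k)=-1$ for the other $k\in\{1,\dots,l\}$. Proposition 3.4 gives an obstruction $(A,B,\gamma)$ for $\Delta$, in which $A=\nabla(\mathbf K,1,u)$ and $B=\nabla(\mathbf K,1,v)$ in the notation of [I].

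By [I, Theorem 5.10(2)], each of these two sets is the union of the inversion sets of the prefixes of an infinite reduced word. So there are $u',v'\in W$ with
$$\Phi_T(u)\subset\Phi(u')\subset A,\qquad \Phi_T(v)\subset\Phi(v')\subset B .$$
Then $(\Phi(u'),\Phi(v'),\gamma)$ is a finite obstruction. ∎

We turn briefly to two other conjectures. Let $\Lambda$ be a closed set with $\Delta=\Lambda\amalg-\Lambda$, and let $\mathcal B(\Lambda)$ be the poset of all $B\subset\Lambda$ such that $B$ and $\Lambda\setminus B$ are closed. Dyer conjectured that $\mathcal B(\Lambda)$ is a complete lattice [D2, §2.5(a)]. He also conjectured that each maximal chain of $\mathcal B(\Lambda)$ consists of all the initial sections of a total order on $\Lambda$ [D2, §2.7].

**Proposition 5.2.** (1) *The first of these conjectures fails whenever $l\ge2$.*

(2) *The second fails in type $A_3^{(1)}$.*

*Proof.* (1) Take $\Lambda=\mathring\Delta_++\mathbb Z\delta$, and number the simple roots so that $\alpha_1+\alpha_2$ is a root. If a positive combination of two roots of $\Lambda$ lies in the string $\alpha_i+\mathbb Z\delta$, then both roots lie in this string. Hence $\mathcal B(\Lambda)$ contains the sets
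$$B_1=\{\alpha_1+n\delta\mid n\ge0\},\qquad B_1'=\{\alpha_1+n\delta\mid n<0\},$$
$$B_2=\{\alpha_2+n\delta\mid n\le0\},\qquad B_2'=\{\alpha_2+n\delta\mid n>0\}.$$
Both $\Lambda\setminus B_1'$ and $\Lambda\setminus B_2'$ are upper bounds of $B_1$ and $B_2$. A join of $B_1$ and $B_2$ would therefore contain $\alpha_1$ and $\alpha_2$, but neither $\alpha_1-\delta$ nor $\alpha_2+\delta$. This is impossible, since both pairs add up to the root $\alpha_1+\alpha_2$.

(2) Put
$$N=\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_1+\alpha_2+\alpha_3\}+\mathbb Z\delta .$$
Let $M$ consist of the positive roots in $\pm\alpha_1+\mathbb Z\delta$ and the negative roots in $\pm\alpha_3+\mathbb Z\delta$. The sets $N$, $M$ and $\Lambda=N\amalg M$ are closed, and $\Delta=\Lambda\amalg-\Lambda$.

Let $B\in\mathcal B(\Lambda)$ be a non-empty subset of $N$. If $\beta\in B$, $\eta\in M$ and $\beta-\eta\in N$, then $\beta-\eta\in B$, because $\Lambda\setminus B$ is closed.

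From any $\beta\in N$ we can subtract $\alpha_1$ and $\delta-\alpha_1$, in a suitable order, without leaving $N$. The first subtraction switches the coefficient of $\alpha_1$ between $0$ and $1$, and the second gives $\beta-\delta$. In the same way, subtracting $-\alpha_3$ and $\alpha_3-\delta$ switches the coefficient of $\alpha_3$ and then gives $\beta+\delta$. Hence $B=N$.

So a maximal chain through $N$ has no member strictly between $\emptyset$ and the infinite set $N$. It cannot consist of all the initial sections of a total order. ∎

*Remark.* The set $\Lambda$ in (2) corresponds to one of the non-separable biclosed sets in the classification of [BS1]. For $\Lambda=\Delta_+$, both conjectures are true in affine type [BS2].

## 6. The classification

We return to an arbitrary Coxeter system of finite rank, and use its standard root system, in which $(\alpha_s|\alpha_t)=-2$ when $m_{st}=\infty$. This is no restriction, since closed sets and paths depend only on $(W,S)$ (see [D2, §2.9]). The following lemma is known; we include a short proof.

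**Lemma 6.1.** *Suppose that $W$ is irreducible and neither finite nor affine. Then for each $s\in S$ there is a root $\gamma$ with $|(\gamma|\alpha_s)|>2$.*

*Proof.* Otherwise $|(\gamma|\beta)|\le2$ for all $\gamma\in\Delta$ and $\beta\in W(\alpha_s)$. The orbit $W(\alpha_s)$ spans $V$, since the Coxeter graph is connected. So the image of $\Delta$ in $V/V^\perp$ is bounded, and $W$ preserves a positive definite form on $V/V^\perp$.

The pullback $\langle\cdot,\cdot\rangle$ of this form to $V$ satisfies $2\langle\xi,\alpha\rangle=(\xi|\alpha)\langle\alpha,\alpha\rangle$ for all $\xi\in V$ and $\alpha\in\Pi$. By connectedness, it is a positive multiple of $(\cdot|\cdot)$. Thus $(\cdot|\cdot)$ is positive semi-definite, and $W$ is finite or affine [H, §§6.4–6.5]. ∎

**Proposition 6.2.** *Suppose that $W$ is infinite, irreducible and of rank at least four. Then there is an admissible set $T$ such that $\Delta_T$ is infinite, irreducible and of non-exceptional type.*

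*Proof.* An admissible set for a standard parabolic subgroup is admissible for $W$. By Proposition 5.1, we may therefore assume that no standard parabolic subgroup is irreducible affine of rank at least four.

*Case 1: some label satisfies $4\le m_{st}<\infty$.* Take $\gamma$ as in Lemma 6.1, and let $U$ be the span of $\alpha_s,\alpha_t,\gamma$. The form is positive definite on the plane spanned by $\alpha_s$ and $\alpha_t$, but is not positive semi-definite on $U$. Hence $\dim U=3$.

By Theorem 3.1 there is a root $\beta\in\Pi_U$ outside that plane, and $T=\{\alpha_s,\alpha_t,\beta\}$ is admissible. Its Gram matrix is not positive semi-definite. So $\beta$ is not orthogonal to both $\alpha_s$ and $\alpha_t$, and $\Delta_T$ is irreducible, infinite, and not of type $(2,4,4)$ or $(2,3,6)$. It is not of type $(2,3,\infty)$, because one of its labels is $m_{st}$.

*Case 2: the Coxeter graph contains a cycle.* Divide the vertices of the cycle into three non-empty arcs. Each arc is connected, so it is the support of a positive root. These three roots form an admissible set by Lemma 3.3(ii). Their pairwise inner products are negative, so all three labels are at least $3$.

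*Case 3: the Coxeter graph is a tree whose edges have labels $3$ or $\infty$.* If all edges had label $3$, the tree would contain an affine diagram of type $D$ or $E$, which we have excluded. So there is a subtree with four vertices $s,t,r,r'$ such that $m_{st}=\infty$. Put
$$\beta=st(\alpha_s)=3\alpha_s+2\alpha_t .$$
We find an admissible set $T$ of type $(2,\infty,\infty)$.

If each of $r,r'$ is adjacent to $s$ or $t$, take $T=\{\beta,\alpha_r,\alpha_{r'}\}$. Otherwise we may assume that the subtree is the chain $s,t,r,r'$. If $m_{rr'}=\infty$, take the same $T$. If $m_{tr}=\infty$, take $T=\{\alpha_s,\alpha_t,\alpha_r\}$. All these sets are admissible by Lemma 3.3(ii).

There remains the chain with $m_{tr}=m_{rr'}=3$. Put
$$\beta'=rt(\alpha_s)=\alpha_s+2\alpha_t+2\alpha_r,\qquad T=\{\beta,\beta',\alpha_{r'}\}.$$
Then $(\beta|\beta')=-6$, $(\beta'|\alpha_{r'})=-2$ and $(\beta|\alpha_{r'})=0$.

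Let $i\beta+j\beta'+k\alpha_{r'}$ be a positive root. Its coefficients $3i+j$, $2i+2j$, $2j$, $k$ in $\Pi$ are non-negative integers, and the equation for its norm reads
$$i^2-6ij+(j-k)^2=1 .$$
If $i<0$, then $i\le-1/2$ and $j\ge-3i$, so the left side is at least $19/4$. Hence $i,j,k\ge0$, and $T$ is admissible by Lemma 3.3(i). ∎

**Theorem 6.3.** *Let $(W,S)$ be a Coxeter system of finite rank.*

(1) *Suppose that some irreducible component of $W$ is infinite, has rank at least three, and is not of type $(2,4,4)$, $(2,3,6)$ or $(2,3,\infty)$. Then there are biclosed sets $A$ and $B$ such that $P(A\cup B)$ is not closed. In particular,* (D) *fails.*

(2) *Suppose that no irreducible component of $W$ has one of these three types. Then* (D) *holds if and only if every irreducible component is finite or infinite dihedral.*

*Proof.* A set of positive roots is closed if and only if its intersection with each component is closed. By Lemma 2.3(2), all steps of a path to $s_\gamma$ lie in the component of $\gamma$. So we may assume that $W$ is irreducible.

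(1) In rank three, an obstruction $(A,B,\gamma)$ exists by Theorem 4.4. In higher rank, one exists by Proposition 6.2, Theorem 4.4 and Proposition 3.4. The set $P(A\cup B)$ contains $A\cup B$ but not $\overline{A\cup B}$, so it is not closed.

(2) The condition is necessary by (1). Finite Coxeter groups satisfy (D) by [GPX].

Let $W$ be infinite dihedral, and order $\Delta_+$ by slope. The biclosed sets are the initial and the final segments. If $A\subset B$, then $P(A\cup B)=B$ by Lemma 2.3(2), since a cone generated by finitely many positive roots in a plane is generated by two of them. If $A$ and $B$ are incomparable, then $A\cup B$ contains both simple roots. Their join is then $\Delta_+$, and reduced expressions of the reflections show that $P(A\cup B)=\Delta_+$. ∎

*Remark.* For the three exceptional types, that is, for $\widetilde C_2$, $\widetilde G_2$ and $\mathrm{PGL}_2(\mathbb Z)$, we have neither an obstruction nor a proof of (D).
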